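\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\def\al{\alpha}\def\la{\lambda}\def\om{\omega}\def\ve{\varepsilon}
\def\vp{\varphi}\def\de{\partial}
\def\Re{{\rm Re}\,}\def\Im{{\rm Im}\,}\def\ash{{\rm arsinh}\,}
\def\trans{\,{}^t\!}
\def\B{{\cal B}}\def\C{{\cal C}}\def\D{{\cal D}}\def\E{{\cal E}}
\def\L{{\cal L}}\def\S{{\cal S}}\def\V{{\cal V}}\def\T{{\sf T}}
\def\CC{{\mathbb C}}\def\HH{{\mathbb H}}\def\NN{{\mathbb N}}\def\RR{{\mathbb R}}
\newcommand{\br}[1]{\langle #1\rangle}
\def\proof{\noindent{\bf Proof.} }
\def\qed{\hfill Q.E.D.\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title{Necessary and sufficient conditions for stable local solvability of
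dissipative operators on contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study operators with smooth variable coefficients
$$
L=\sum_{j,k=1}^{2n}a_{jk}(g)V_jV_k+i\al(g)U+\sum_{j=1}^{2n}\beta_j(g)V_j+c(g)
$$
on the Heisenberg group, or locally on any contact manifold, where
$A=(a_{jk})$ has non-negative real part. We determine all pairs
$(A(0),\al(0))$ which force $L$ to be locally solvable at $0$: the matrix
$A(0)$ must be invertible, and $\pm\al(0)$ must avoid an explicit set, which
is either discrete or a half-plane. For every other pair, some flat
perturbation of the left-invariant model is not solvable. No ellipticity or
cone condition is assumed. We also solve this problem for real principal
symbols of any signature. The discrete case follows from a criterion of
Rockland type for operators of any order with symplectic multiple
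characteristics, in which a non-trapping condition replaces transversal
ellipticity.
\end{abstract}

\section{Introduction}

Let $g=(x,y,u)$ denote the points of the Heisenberg group $\HH_n$, and put
$$
V_j=X_j=\de_{x_j}-\tfrac12y_j\de_u,\quad
V_{n+j}=Y_j=\de_{y_j}+\tfrac12x_j\de_u\quad(1\le j\le n),\qquad U=\de_u .
$$
This article is concerned with local solvability at the origin of
\begin{equation}\label{1a}
L=\sum_{j,k=1}^{2n}a_{jk}(g)V_jV_k+i\al(g)U+\sum_{j=1}^{2n}\beta_j(g)V_j+c(g),
\end{equation}
where the coefficients are smooth and complex, and $A(g)=(a_{jk}(g))$ is
symmetric. By Darboux's theorem, this is the local form of any operator of
Heisenberg order two on a contact manifold. We call $L$ {\it dissipative} if
$\Re A(g)\ge0$ near $0$. With $A=A(0)$ and $\al=\al(0)$, the {\it model} of
$L$ is the left-invariant operator
$$
\L_{A,\al}=\sum_{j,k}a_{jk}(0)V_jV_k+i\al U .
$$

These models are the basic examples of doubly characteristic operators.
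Their solvability was determined by M\"uller and Ricci for real $A$
\cite{MR1}, \cite{MR2} and under the cone condition $|\Im A|\le C\,\Re A$
\cite{MR3}. M\"uller \cite{M1} treated large classes with $\Re A\ge0$. He
then showed in \cite{M2} that, under rank and genericity assumptions, a
solvable operator must satisfy $\Re A\ge0$ after multiplication by a
non-zero constant. He singled out the study of dissipative operators with
{\it variable} coefficients as a major remaining task.

For variable coefficients, the theory of Sj\"ostrand \cite{S1}, Boutet de
Monvel \cite{B} and H\"ormander \cite{H2} deduces solvability from
hypoellipticity of the transpose. It requires transversal ellipticity or a
cone condition, and then excludes only a discrete set of values of $\al$ when
$A$ is invertible. Outside this setting there are results for particular
classes, such as effectively hyperbolic operators \cite{Me} and the
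operators of \cite{FP}. In general $\trans L$ is not hypoelliptic, and the
model does not dominate the difference $L-\L_{A,\al}$.

We determine exactly when the coefficients may nevertheless be frozen.
Theorem \ref{2A} lists all $(A,\al)$ such that every dissipative operator
with model $\L_{A,\al}$ is locally solvable. Theorem \ref{2B} does the same
for real principal symbols. The classical picture of a discrete exceptional
set survives precisely when the characteristic frequencies of $A$ lie in an
open half-plane bounded by a line through $0$. The exceptional values are
then resonances, and need not be eigenvalues, of the model in the
Schr\"odinger representations. This part is a case of Theorem \ref{2C}, which
holds for any order and any corank.

Our method is to take approximate null solutions of $\trans L$ and to magnify
them at a point where a weighted wave packet transform attains its maximum.
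Several ingredients have a history. The threshold $\nu$ below, and its
derivation from Mehler's formula, appear for left-invariant operators in
\cite[Theorem 2.1(i)]{M1}. The discrete set appears in semiclassical theory
at isolated critical points, as a set of resonances \cite{S2}, \cite{BFRZ},
or of eigenvalues under partial ellipticity \cite{HP} (see also \cite{Ma}).
Section \ref{trapped} is related to the spectral gap for normally hyperbolic
trapping \cite{WZ}, \cite{NZ}. The escape function follows ideas of
\cite{GS} and \cite{Le}, and the wave packet estimate is of the type used in
\cite{KT}.

The results are stated in Section \ref{results}. Section \ref{algebra}
treats the quadratic models. Sections \ref{packets} and \ref{reduction} set
up the maximum argument. It is applied to non-trapping operators in Section
\ref{nontrapping} and to the remaining case in Section \ref{trapped}.
Section \ref{necessity} constructs the non-solvable perturbations.

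\section{Statement of the main results}\label{results}

An operator $L$ is {\it locally solvable at $0$} if, for some neighborhood
$W$ of $0$, the equation $Lv=f$ has a solution $v\in\D'(W)$ for every
$f\in C_0^\infty(W)$.

We give $\RR^{2n}$ the Poisson bracket $\{z_j,z_k\}=J_{jk}$, where
$J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$, and associate
to $A$ the form $q(z)=Az\cdot z$. If $\Re A>0$, the Hamilton map $S=-AJ$ has
no real eigenvalue. Its eigenvalues can then be listed as
$$
\pm i\mu_1,\dots,\pm i\mu_n,\qquad\Re\mu_j>0 .
$$
The unordered tuple $\mu(q)=(\mu_1,\dots,\mu_n)$ extends continuously to the
closed cone $\Re A\ge0$. Indeed, near a boundary point it is close to one of
finitely many tuples, and the open cone meets every ball in a connected set.
The extension only serves to fix the signs of the purely imaginary $\mu_j$,
which are computed in Lemma \ref{3A}. Consider the condition
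\begin{equation}\tag{D}\label{D}
0\text{ is not in the convex hull of }\mu_1,\dots,\mu_n,
\end{equation}
and put
$$
\nu:=\sum_{j=1}^n\Re\mu_j,\qquad
\E_A:=\begin{cases}
\big\{\sum_j(2k_j+1)\mu_j:\ k\in\NN^n\big\}&\text{if \eqref{D} holds},\\[1mm]
\{\la\in\CC:\ \Re\la\ge\nu\}&\text{otherwise},
\end{cases}
$$
where $\NN=\{0,1,2,\dots\}$. Under \eqref{D} the set $\E_A$ is discrete. A
{\it flat perturbation} of $\L_{A,\al}$ is an operator \eqref{1a} whose
coefficients agree with those of $\L_{A,\al}$ to infinite order at $0$.

\begin{theorem}\label{2A}
Let $\Re A\ge0$ and $\al\in\CC$. The following are equivalent.
\begin{enumerate}
\item[(a)] Every dissipative operator \eqref{1a} with model $\L_{A,\al}$ is
locally solvable at $0$.
\item[(b)] Every dissipative flat perturbation of $\L_{A,\al}$ is locally
solvable at $0$.
\item[(c)] $\det A\ne0$, and neither $\al$ nor $-\al$ belongs to $\E_A$.
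\end{enumerate}
\end{theorem}

\begin{theorem}\label{2B}
Let $A$ be real and $\al\in\CC$. Every operator \eqref{1a} with real $A(g)$
and model $\L_{A,\al}$ is locally solvable at $0$ if and only if
$\det A\ne0$ and one of the following holds:
\begin{enumerate}
\item[(i)] $S$ has an eigenvalue off the imaginary axis;
\item[(ii)] $\al\notin\RR$;
\item[(iii)] $A$ is definite, and $\pm\al\ne\sum_j(2k_j+1)\kappa_j$ for all
$k\in\NN^n$, where $\pm i\kappa_j$, $\kappa_j>0$, are the eigenvalues of $S$.
\end{enumerate}
In all other cases some flat perturbation with real $A(g)$ is not locally
solvable at $0$.
\end{theorem}

We turn to the general criterion. We write $a^w$ for the Weyl quantization,
and $\T_Z$ for the unitary phase space translation with
$\T_Z^{-1}a^w\T_Z=a(Z+\cdot)^w$. Let $\phi$ be the normalized standard
Gaussian and $\B f(Z):=(f,\T_Z\phi)$. We normalize the measure on phase
space so that $\B$ is an isometry. Then, for complex linear forms $\ell$,
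\begin{gather}
|(f,\T_Z\psi)|\le\int|\B f(Z+Y)|\,|\B\psi(Y)|\,dY,\label{2a}\\
(\ell^wf,\T_Z\psi)=\ell(Z)(f,\T_Z\psi)+(f,\T_Z\bar\ell^w\psi).\label{2b}
\end{gather}
By \eqref{2a}, none of the decay properties of $\B f$ used below depends on
the window $\phi$.

Let now $V_1,\dots,V_{2n},U_1,\dots,U_{d-2n}$ be any smooth real frame near
$0\in\RR^d$, $d>2n$, with principal symbols $i\zeta_j$ and $i\tau_l$. For a
unit vector $\om\in\RR^{d-2n}$, let $\rho_\om$ be the covector at $0$ with
$\zeta=0$, $\tau=\om$. We assume that all the matrices
$$
J_\om:=\big(\{\zeta_j,\zeta_k\}(\rho_\om)\big)_{j,k}
$$
are invertible, which means that the manifold $\zeta=0$ is symplectic. On
$\HH_n$ we have $\om=\pm1$ and $J_\om=\om J$. For $m\ge2$ consider
\begin{equation}\label{2c}
L=\sum_{|I|+2|K|\le m}a_{IK}(g)V^IU^K,
\end{equation}
where $I$ and $K$ are words. The operator $P:=-\trans L$ has the same form,
with coefficients $c_{IK}$, say. Let $q(g,\zeta)$ be its principal symbol,
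and $q_0:=q(0,\cdot)$. We call $L$ {\it dissipative} if $\Re q\ge0$ for $g$
near $0$. Choose linear coordinates $z_j$ on $T^*\RR^n$ with
$\{z_j,z_k\}=(J_\om)_{jk}$, and define an operator on $\RR^n$ by
$$
P_\om:=\sum_{|I|+2|K|=m}c_{IK}(0)\,(iz^w)^I(i\om)^K .
$$
For \eqref{1a} we get $q_0(z)=Az\cdot z$ and $P_\om=q_0^w-\om\al$.

Let $\Phi_t^\om$ be the flow on $\RR^{2n}\setminus0$ of the Hamiltonian
system $\dot z=-J_\om\nabla(|z|^{2-m}\Im q_0)$. We call a dissipative $L$
{\it non-trapping} if, for every $\om$, no bounded complete orbit is
contained in $q_0^{-1}(0)$. Let $\Gamma_\om$ be the set of $z\neq0$ whose
forward orbit is bounded and contained in $q_0^{-1}(0)$. A distribution
$v\in\S'(\RR^n)$ is {\it outgoing} if $\B v$ decreases rapidly in a conic
neighborhood of $\Gamma_\om$.

\begin{theorem}\label{2C}
An operator \eqref{2c} is locally solvable at $0$ in each of the following
cases.
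\begin{enumerate}
\item[(i)] $L$ is dissipative and non-trapping, and no $P_\om$ annihilates a
non-zero outgoing distribution.
\item[(ii)] $L$ has real principal symbol, $iL$ is non-trapping, and every
$P_\om$ is injective on $\S(\RR^n)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{2D}
Let $L=\sum a_{jk}V_jV_k+i\sum\al_lU_l+\sum\beta_jV_j+c$ be dissipative, with
$(a_{jk})$ symmetric. Let $\mu_j(\om)$ be the numbers associated to $q_0$ and
the bracket $J_\om$. If for every $\om$ they satisfy \eqref{D}, and
$\al(0)\cdot\om\ne\sum_j(2k_j+1)\mu_j(\om)$ for all $k\in\NN^n$, then $L$ is
locally solvable at $0$.
\end{corollary}

\begin{example}\label{2E}{\rm
On $\HH_1$, let
$$
L=i(XY+YX)+\ve(g)(X^2+Y^2)+i\al(g)U,\qquad\ve\ge0,\quad\ve(0)=0 .
$$
Here $\mu_1=1$, so $L$ is locally solvable whenever $\al(0)$ is not an odd
integer. The model is solvable for every $\al$ \cite{MR1}. At the odd
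integers its solvability is destroyed by a dissipative flat perturbation,
but by no perturbation which keeps $A(g)$ purely imaginary.}
\end{example}

\begin{remarks}{\rm
(a) Example 2.3 of \cite{M1} has $\mu=(1,i,-i)$. The strip $|\Re\al|<1$ found
there is therefore the exact range of stable solvability. Example 2.6 of
\cite{M1} is solvable for every $\al$, but has $\mu=(i,-i)$, so its
solvability is never stable. By Theorem \ref{2B}, the solvability obtained in
\cite{MR1} from Diophantine conditions for indefinite $A$ is not stable
either.

(b) For homogeneous left-invariant operators on $\HH_n$, injectivity of
$P_{\pm1}$ on $\S$ is necessary for local solvability \cite{CR}. Theorem
\ref{2C}(ii) gives the converse, in every order, for real non-trapping
symbols. On $\HH_1$ these are the real binary forms whose real zeros are
simple.

(c) If (c) of Theorem \ref{2A} fails, a particular operator with model
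$\L_{A,\al}$ may still be solvable. We make no claim about such operators.}
\end{remarks}

\section{On the structure of the quadratic models}\label{algebra}

In this section $q(z)=Az\cdot z$, where $A=A_1+iA_2$, $A_1\ge0$ and
$\det A\ne0$. The matrix $M:=2iJA$ has the eigenvalues $\pm2\mu_j$, and
$$
[q^w,\ell^w]=-i\{q,\ell\}^w=(\ell\circ M)^w
$$
for linear forms $\ell$. Let $\Lambda_+$ and $\Lambda_-$ be the spectral
subspaces of $M$ for the open right and left half-plane. As $q$ is invariant
under $e^{tM}$, it vanishes on both.

\begin{lemma}\label{3A}
In suitable real symplectic coordinates $(x,\xi;y)$, one of the following
holds, with $\Re q'\ge0$ and with $\kappa_j,\kappa\in\RR\setminus0$.
\begin{enumerate}
\item[(I)] $q=i\sum_{j\le p}\kappa_j(x_j^2+\xi_j^2)+q'(y)$, where
$0\le p\le n$ and all $\mu_j(q')$ have positive real part. Here $\mu(q)$
consists of the $i\kappa_j$ and of $\mu(q')$.
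\item[(II)] $q=i\kappa(x_1\xi_2-x_2\xi_1)+q'(x,y)$, where $x,\xi\in\RR^2$.
Here $\mu(q)$ consists of $\pm i\kappa/2$ and of $\mu(q'(0,\cdot))$.
\end{enumerate}
Thus \eqref{D} means that we are in case (I) and all $\kappa_j$ have the same
sign. In that case $q$ is non-trapping, and
$\Gamma_1\cup\{0\}=\Lambda_-\cap\RR^{2n}$.
\end{lemma}

\proof Let $Me=i\kappa e$ with $e\ne0$ and $\kappa$ real, hence non-zero.
Then $Ae=-\frac\kappa2Je$, so $Ae\cdot\bar e$ is imaginary. Therefore
$A_1e=0$ and $M\bar e=-i\kappa\bar e$ (compare \cite[Proposition 3.1]{M1}).

Suppose that $Je\cdot\bar e=0$ for some such $e$. Then $\Re e$ and $\Im e$
span an isotropic plane, which we take as the $\xi$-plane. Being
$M$-invariant, it is $q$-orthogonal to its symplectic orthogonal space
$\{x=0\}$. So $\xi$ enters $q$ only through a term $iBx\cdot\xi$, where $B$
is real with eigenvalues $\pm i\kappa$. A linear change of $x$ gives (II).

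Otherwise the Hermitian form $iJe\cdot\bar e$ is definite on each eigenspace
with $\kappa>0$. The real and imaginary parts of orthogonal bases of these
spaces span an invariant real symplectic subspace, on which $q$ has the form
of the first term in (I). On its symplectic complement $M$ has no imaginary
eigenvalue. This gives (I).

The tuple $\mu$ is continuous, invariant under real symplectic maps, and
compatible with direct sums. This determines it in case (I). In case (II),
replace $(x,\xi)$ by $(tx,\xi/t)$, let $t\to0$, and use that
$x_1\xi_2-x_2\xi_1$ is equivalent to
$\frac12(x_1^2+\xi_1^2)-\frac12(x_2^2+\xi_2^2)$.

Assume \eqref{D}. On an orbit in $q^{-1}(0)$ we have $A_1z=0$, hence
$\dot z=Mz$. If the orbit is bounded for $t\ge0$, then $y\in\Lambda_-$. So
$q'(y)=0$, and therefore $x=\xi=0$. Thus $z\in\Lambda_-$, and the orbit is
unbounded for $t\le0$. Conversely, a real $z\in\Lambda_-$ satisfies $q(z)=0$,
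hence $A_1z=0$, and $Mz$ is again a real vector in $\Lambda_-$. \qed

\begin{proposition}\label{3B}
Assume \eqref{D}. If $q^wv=\la v$ for some outgoing $v\ne0$, then
$\la\in\E_A$.
\end{proposition}

\proof We first show that $\Re\la\ge0$. The operators $e^{-t\bar q^w}$,
$t\ge0$, are contractions on $L^2$ and form a smooth semigroup on $\S$
\cite{H3}. For $\psi\in\S$ put $\psi_t=e^{-t\bar q^w}\psi$. The matrix
associated to $\bar q$ is $\tilde M:=2iJ\bar A=-\overline M$, and
$$
\ell^we^{-t\bar q^w}=e^{-t\bar q^w}(\ell\circ e^{t\tilde M})^w .
$$
On the space of forms $\ell$ vanishing on $\overline{\Lambda_-}$, the maps
$\ell\mapsto\ell\circ e^{t\tilde M}$ are bounded for $t\ge0$, by (I). So any
product of such operators $\ell^w$, applied to $\psi_t$, remains bounded in
$L^2$. The common real zeros of these forms make up $\Gamma_1\cup\{0\}$. By
\eqref{2b},
$$
|\B\psi_t(z)|\le C_k\big(1+{\rm dist}(z,\Gamma_1\cup\{0\})\big)^{-k}
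\qquad(t\ge0,\ k\in\NN).
$$
As $v$ is tempered and outgoing, $(v,\psi_t)=e^{-\la t}(v,\psi)$ is bounded.
Hence $\Re\la\ge0$.

Choose a basis $\ell_1,\dots,\ell_{n-p}$ of the linear forms in $y$ which
vanish on $\Lambda_+$, such that
$\ell_j\circ M+2\mu_j(q')\ell_j\in{\rm span}(\ell_1,\dots,\ell_{j-1})$. By
the first step, only finitely many $\la'\in\la-2\sum_j\NN\mu_j(q')$ have a
non-zero outgoing eigenvector $v'$. Take one with least real part. By
\eqref{2b}, $\ell_j^wv'$ is outgoing. If
$\ell_1^wv'=\dots=\ell_{j-1}^wv'=0$, then $\ell_j^wv'$ solves the eigenvalue
equation for $\la'-2\mu_j(q')$, and so it vanishes. Thus $\ell_j^wv'=0$ for
all $j$.

Choose forms $\ell_j'$ in $y$ which vanish on $\Lambda_-$ and satisfy
$[\ell_j^w,\ell_k'^w]=\delta_{jk}$. Then $q'=\sum c_{jk}\ell_j'\ell_k$ and
$\ell_j\circ M=-\sum_kc_{jk}\ell_k$. It follows that
$$
q'^wv'=\tfrac12{\rm tr}(c_{jk})\,v'=\sum_j\mu_j(q')\,v' .
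$$
Expanding $v'$ in Hermite functions of $x$, we find
$\la'-\sum_j\mu_j(q')=\sum_{j\le p}(2k_j+1)i\kappa_j$ for some $k\in\NN^p$.
\qed

\section{Propagation of wave packets}\label{packets}

For $\psi\in\S(\RR^d)$ put $\|\psi\|_k^2=\sum_{|I|\le k}\|Y^I\psi\|^2$. Here
$\|\cdot\|$ is the $L^2$-norm, and $Y^I$ runs through the products of
position and momentum operators. Sobolev norms are written
$\|\cdot\|_{(k)}$.

Let $b=b_1+ib_2+b_0$, where $b_1,b_2\in C_0^\infty(\RR^{2d})$ are real,
$b_1\ge0$, and $b_0\in\S(\RR^{2d})$. In this section, constants depend on $b$
only through bounds for the derivatives of order $\ge2$ of $b_1,b_2$ and of
order $\ge0$ of $b_0$. Let $\dot\gamma=-H_{b_2}(\gamma)$. The operator
$\bar b^w$ is bounded for every norm $\|\cdot\|_k$, so its exponential acts
on $\S$. Differentiation shows that, up to a scalar factor of modulus one,
\begin{equation}\label{4a}
e^{-t\bar b^w}\T_{\gamma(0)}\psi(0)=\T_{\gamma(t)}\psi(t),
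\qquad\text{where}\quad\de_t\psi+c^w\psi=0,
\end{equation}
$$
c(t,Y)=b_1(\gamma+Y)-i\big[b_2(\gamma+Y)-b_2(\gamma)
-\nabla b_2(\gamma)\cdot Y\big]+\bar b_0(\gamma+Y).
$$

\begin{lemma}\label{4A}
Let $T\ge0$ and $D=\int_0^Tb_1(\gamma(t))\,dt$. For all $k,l\in\NN$,
$$
\|\psi(T)\|_k\le e^{C_kT}\|\psi(0)\|_k,\qquad
\|\psi(T)\|_k\le C_{k,l,T}(1+D)^{-l/2}\|\psi(0)\|_{k+l}.
$$
\end{lemma}

\proof Write $c=c_1+ic_2+c_0$ according to the three terms above, and put
$E(\vp)=\int c_1|\B\vp|^2dY$. If the derivatives of order $\ge2$ of a symbol
$a$ are bounded, then $a^w-\B^*a\B$ has a symbol which is bounded with all
its derivatives. It is therefore bounded on $L^2$. Since $c_1\ge0$, we have
$|\nabla c_1|^2\le Cc_1$. Consequently
$$
\Re(c^w\vp,\vp)\ge E(\vp)-C\|\vp\|^2,\qquad
\|(\nabla c_1)^w\vp\|^2\le C\big(E(\vp)+\|\vp\|^2\big).
$$
Since $\nabla c_2(t,0)=0$, Taylor's formula gives
$\|(\nabla c_2)^w\vp\|\le C\|\vp\|_1$. The commutator $[Y^I,c^w]$ is a linear
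combination of terms $(\de^Kc)^wY^{I'}$ with $|K|\ge1$ and $|K|+|I'|=|I|$.
By the Cauchy--Schwarz inequality we obtain
$$
\frac d{dt}\|\psi\|_k^2+\sum_{|I|\le k}E(Y^I\psi)\le C_k\|\psi\|_k^2 .
$$
This proves the first estimate. Next,
$b_1(\gamma)=c_1(t,0)\le2c_1(t,Y)+C|Y|^2$. Hence, for $0\le t_1\le t_2\le T$,
$$
\|\psi(t_2)\|_k^2\int_{t_1}^{t_2}b_1(\gamma)\,dt
\le C_{k,T}\int_{t_1}^{t_2}b_1(\gamma)\|\psi\|_k^2\,dt
\le C_{k,T}'\|\psi(t_1)\|_{k+1}^2 .
$$
Apply this on $l$ consecutive intervals, each of which contributes $D/l$ to
$D$. \qed

\section{Reduction to points of maximal concentration}\label{reduction}

In this section $L$ is a dissipative operator \eqref{2c} which is {\it not}
locally solvable at $0$. We assume that
\begin{equation}\label{5a}
\nabla\Im q_0(z)\ne0\quad\text{if }z\in\RR^{2n}\setminus0\text{ and }q_0(z)=0 .
\end{equation}
This holds if $L$ is non-trapping, because a rest point is a bounded orbit.
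It also holds if $m=2$ and $\det A\ne0$, because $A_1z=0$ at real zeros of
$q_0$.

We use linear coordinates in which the frame at $0$ is $\de_1,\dots,\de_d$.
For covectors $(g,\xi)$ with $\tau\ne0$ put
$$
\om=\tau/|\tau|,\qquad\theta=\zeta/|\tau|,\qquad z=\zeta/|\tau|^{1/2}.
$$
Given $0<h\le1$, we identify $(g,\xi)$ with $Z=(h^{-1/2}g,h^{1/2}\xi)$, and a
function $f$ with $f^h=h^{d/4}f(h^{1/2}\cdot)$. This preserves Poisson
brackets, Weyl symbols and $L^2$-norms. Fix a small $\ve_0>0$. For a
connected component $\Omega$ of the unit sphere of $\RR^{d-2n}$, let
$$
\D_h=\{Z:\ |g|\le\ve_0,\ |\theta|\le\ve_0,\ \tfrac12\le h|\tau|\le2,\
\om\in\Omega\}.
$$

\begin{lemma}\label{5A}
There are a component $\Omega$, numbers $\eta_j\to0$, and functions
$f_j\in C_0^\infty(|g|<\eta_j)$ with $\|f_j\|=1$, $f_j\to0$ in $H^{-1}$ and
$Pf_j\to0$ in $C^\infty$, such that
\begin{enumerate}
\item[(i)] $|\B f_j^h|\le h^j$ on the part of $\D_h$ where
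$|g|+|\theta|\ge\eta_j$, for all $h\le1$;
\item[(ii)] $\inf_j\,\sup_{h\le1}\,\sup_{\D_h}h^{-d}|\B f_j^h|>0$.
\end{enumerate}
\end{lemma}

\proof Let $\eta_j=1/j$, with $j$ large. For $\ve<\eta_j/2$, let $\cal X$ be
the Fr\'echet space of all $f\in H^{-1}$ with support in $|g|\le\ve$ and
$Pf\in C^\infty$. If $\ve$ is small enough, every $f\in\cal X$ has its wave
front set in $\{|\zeta|<\eta_j|\tau|/2\}$. Indeed, by \eqref{5a} and
compactness, the bicharacteristic of $\Im q$ through any other characteristic
point over the ball $|g|\le\ve$ leaves this ball after a short time in both
directions. As $\Re q\ge0$, regularity propagates along it in one of the two
directions \cite[Proposition 3.5.1]{H1}.

Some sequence of unit vectors of $L^2$ in $C_0^\infty(|g|<\ve)$ tends to $0$
in $\cal X$. Otherwise we would have
$\|f\|\le C(\|Pf\|_{(k)}+\|f\|_{(-1)})$ for some $C$ and $k$. On a smaller
ball the last term could be absorbed, and $L$ would be solvable by the
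Hahn--Banach theorem.

Consider two seminorms on $\cal X$. The first is the supremum of
$h^{-j}|\B f^h|$ over the sets in (i), for all components. The second is
$(\sum_{h=2^{-k}}\int_{{\cal R}_h}|\B f^h|^2)^{1/2}$, where ${\cal R}_h$ is
the part of the shell $\frac23\le h|\xi|\le\frac32$ outside the sets $\D_h$.
Both are finite, since $\B f^h$ decays rapidly away from the wave front set.
Being lower semicontinuous, they are continuous. A sufficiently late member
$f_j$ of our sequence thus has all the stated properties except possibly
(ii), and its second seminorm is at most $1/j$. By Plancherel's formula,
$$
1=\|f_j\|^2\le C\|f_j\|_{(-1)}^2
+C\sum_{h=2^{-k}}\int_{2/3\le h|\xi|\le3/2}|\B f_j^h|^2\,dZ .
$$
Since $\D_h$ has volume $O(h^{-d})$, (ii) holds for some $\Omega$ along a
subsequence. \qed

Call a continuous function $w>0$ of $(g,\xi)$ {\it admissible} if, for some
$C$ and all $h$,
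$$
w(Z)\le Ch^{-C},\qquad w(Z)\le C\br{Z-Z'}^Cw(Z')\qquad(Z,Z'\in\D_h),
$$
and if the numbers $m_j(w):=\sup_h\sup_{\D_h}w|\B f_j^h|$ have a positive
lower bound. The supremum is attained, because $f_j$ is smooth. At the
maximum points we have $h\to0$, since $f_j\to0$ in $H^{-1}$, and then
$(g,\theta)\to0$, by (i).

Let $h_j$ be the value of $1/|\tau|$ at a maximizing covector, and let $Z_j$
represent this covector at the scale $h_j$. The change of scale turns $\phi$
into a dilate $\phi_j$, which lies in a fixed compact subset of $\S$. A
suitable multiple $u_j$ of $f_j^{h_j}$ satisfies
\begin{equation}\label{5b}
(u_j,\T_{Z_j}\phi_j)=1,\qquad\|u_j\|\le Ch_j^{-C},\qquad
|\B u_j|\le w(Z_j)/w\quad\text{on }\D_{h_j}.
\end{equation}

We next localize the equation at the scale $h=h_j$. Let $\chi\ge0$ and
$\tilde\chi$ be fixed smooth functions of $(g,h\xi)$ supported in $\D_h$,
with $\tilde\chi=1$ near ${\rm supp}\,\chi$, and $\chi=1$ near the points
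$(g,h\xi)=\rho_\om$, $\om\in\Omega$. Let $\sigma_P$ be the Weyl symbol of
$P$, and define
$$
b^w:=\big(\chi\br z^{2-m}|\tau|^{-m/2}\big)^w(\tilde\chi\sigma_P)^w .
$$
The function $\Lambda=1+{\rm dist}(Z,\D_h\cap\{\zeta=0\})$ is comparable to
$\br z$ on $\D_h$, and $h^{1/2}\Lambda$ is bounded there. We use the Weyl
calculus of the metric $\Lambda^{-2}|dZ|^2$ \cite[Chapter 18]{H4}, in which
each step of a composition gains $\Lambda^{-2}$. On $\D_h$, the symbols of
$h^{1/2}V_k$ have weight $\Lambda$, and those of $hU_l$ and the coefficients
have weight $1$. Thus $|\tau|^{-m/2}\sigma_P-q(g,z)$ has weight
$\Lambda^{m-2}$, and
\begin{equation}\label{5c}
b=b_1+ib_2+b_0,\qquad b_1+ib_2=\chi\br z^{2-m}q(g,z),
\end{equation}
satisfies the hypotheses of Section \ref{packets} uniformly in $h$. Moreover
$\|b^wu_j\|=O(h_j^\infty)$. For $Pf_j$ is bounded in $C_0^\infty$, the
cutoff $\chi$ restricts to frequencies of size $1/h$, and $\chi$ and
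$1-\tilde\chi$ have disjoint supports.

Let $\gamma_j$ and $\psi_j$ be as in \eqref{4a}, with $\gamma_j(0)=Z_j$ and
$\psi_j(0)=\phi_j$. When taking limits we pass to a subsequence on which
$\om(Z_j)\to\om_*$ and $\phi_j\to\phi_*$. We have $|\nabla b_2|\le C\br z$,
while $g,\theta,\om$ and $h|\tau|$ have gradients $O(h^{1/2})$. By Gronwall's
inequality, along $\gamma_j$ and uniformly for bounded $t$,
\begin{equation}\label{5d}
\begin{gathered}
(g,\theta)\to0,\qquad\om\to\om_*,\qquad h_j|\tau|\to1,\\
\dot z=J_{\om_*}\nabla\big(\br z^{2-m}\Im q_0\big)+o(\br z).
\end{gathered}
\end{equation}

\begin{proposition}\label{5B}
Let $w$ be admissible. Then $|b(Z_j)|\le C\br{z(Z_j)}$. For a fixed small
$\ve_1>0$ and every fixed $T\ge0$,
\begin{equation}\label{5e}
1\le\int_{|Y|\le\ve_1h_j^{-1/2}}\frac{w(Z_j)}{w(\gamma_j(T)+Y)}\,
|\B\psi_j(T)(Y)|\,dY+o(1).
\end{equation}
\end{proposition}

\proof By \eqref{4a} and $\|b^wu_j\|=O(h_j^\infty)$, we have
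$|(u_j,\T_{\gamma_j(T)}\psi_j(T))|\to1$. Apply \eqref{2a} and \eqref{5b}. If
$|Y|\le\ve_1h_j^{-1/2}$, then $\gamma_j(T)+Y\in\D_{h_j}$. The other $Y$
contribute $O(h_j^\infty)$, since $\psi_j(T)$ is bounded in $\S$. This
proves \eqref{5e}. Also
$$
(b^wu_j,\T_{Z_j}\phi_j)=b(Z_j)+(u_j,\T_{Z_j}\vp_j),\qquad
\vp_j=\big(\bar b(Z_j+\cdot)-\bar b(Z_j)\big)^w\phi_j .
$$
Here $\vp_j=O(\br{z(Z_j)})$ in $\S$, so \eqref{2a} and \eqref{5b} give the
first claim. \qed

\section{The non-trapping case}\label{nontrapping}

Let $L$ be non-trapping. Denote by $\cal K$ the set of $(\om,z)$, $z\ne0$,
whose whole orbit lies in $q_0^{-1}(0)$. We omit $\om$ from $\Phi_t^\om$. By
homogeneity and compactness there is a $T_0$ such that
\begin{equation}\label{6a}
\max_{|t|\le T_0}|\Phi_tz|>2|z|\quad\text{on }\cal K .
\end{equation}

\begin{lemma}\label{6A}
There is a real function $G(\om,z)$, smooth for $z\ne0$ and homogeneous of
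degree one in $z$, whose derivative $\dot G$ along the flow satisfies
$\dot G\ge|z|$ on $q_0^{-1}(0)$. For some $c>0$ we have $G\le-c|z|$ on
$\Gamma_\om$.
\end{lemma}

\proof On $\cal K$, by \eqref{6a}, the maximum of $|\Phi_tz|$ over
$|t|\le T$ is at least $2^{[T/T_0]}|z|$, and it is attained within $T_0$ of
an endpoint. So for large $T$ the function
$G_0=\int_0^T(|\Phi_tz|-|\Phi_{-t}z|)\,dt$ satisfies
$$
\dot G_0=|\Phi_Tz|+|\Phi_{-T}z|-2|z|>0\quad\text{on }\cal K .
$$
Put $e=|q_0|^2|z|^{1-2m}$ and
$G_1=\int_{-T'}^{T'}\int_0^te(\Phi_sz)\,ds\,dt$. On $q_0^{-1}(0)$ we have
$\dot G_1=\int_{-T'}^{T'}e(\Phi_tz)\,dt\ge0$. For large $T'$ this is positive
on the compact set where $|z|=1$, $q_0=0$ and $\dot G_0\le0$. Take
$G=C(G_0+C'G_1)$, with $C'$ and then $C$ large.

Along the forward orbit of a point $z\in\Gamma_\om$, the function $G$ is
bounded and $\dot G\ge|\Phi_tz|$. So $|\Phi_tz|$ is integrable and $G$
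increases to $0$. Hence $G(\om,z)\le-\int_0^1|\Phi_tz|\,dt\le-c|z|$. \qed

\noindent{\bf Proof of Theorem \ref{2C}.} (i) Suppose that $L$ is not locally
solvable. The function $G(\om,z)$ is Lipschitz in $Z$ on $\D_h$, uniformly in
$h$. Therefore
$$
w_N:=|\tau|^se^{-N\ash G(\om,z)}
$$
satisfies the two growth conditions required of an admissible weight.

{\it We claim that there is an $N_0$, independent of $s$, such that $z(Z_j)$
is bounded whenever $N\ge N_0$ and $w_N$ is admissible.} Suppose that
$R_j=|z(Z_j)|\to\infty$ and $z(Z_j)/R_j\to z_*$ along a subsequence. By
Proposition \ref{5B}, $q_0(z_*)=0$. By \eqref{5d},
$z(\gamma_j(t))/R_j\to\Phi_{-t}z_*$, and $\Im q_0$ vanishes on this orbit.

If $\Re q_0(\Phi_{-t}z_*)>0$ for some $t\in[0,1]$, then
$\int_0^1b_1(\gamma_j)\,dt\ge cR_j^2$. By Lemma \ref{4A},
$\psi_j(1)=O(R_j^{-\infty})$ in $\S$. The quotient in \eqref{5e}, with $T=1$,
is $O(R_j^C\br Y^C)$, and we have a contradiction.

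So this arc lies in $q_0^{-1}(0)$. Then $G(\gamma_j(1))\le G(Z_j)-cR_j$ for
large $j$, while both values of $G$ are $O(R_j)$. It follows that the
quotient in \eqref{5e} is $O(\br Y^C)$. For fixed $Y$, its upper limit is at
most $e^{-c_1N}$, where $c_1>0$ depends only on $G$ and the flow. By
dominated convergence, $1\le C_2e^{-c_1N}$. Here $C_2$ is a bound for
$\|\B\psi_j(1)\|_{L^1}$, which by Lemma \ref{4A} does not depend on the
weight. This is false for large $N$, and the claim follows.

Fix $s=d+N_0$. Then $w_{N_0}\ge ch^{-d}$ on $\D_h$, so $w_{N_0}$ is
admissible by Lemma \ref{5A}(ii). Let $N\ge N_0$. The weights $w_N$ and
$w_{N_0}$ are comparable where $z$ is bounded. The claim for $w_{N_0}$ thus
gives $m_j(w_N)\ge c_Nm_j(w_{N_0})$, so that $w_N$ is admissible. The claim
for $w_N$ now gives $m_j(w_N)\le C_Nm_j(w_{N_0})$. With $Z_j$ and $u_j$
belonging to $w_{N_0}$, we conclude that
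\begin{equation}\label{6b}
|\B u_j|\le C_Ne^{N\ash G(\om,z)}\quad\text{on }\D_{h_j},
\text{ for every }N\ge N_0 .
\end{equation}

Let $Z_j^0$ be the point with the same $g$ and $\tau$ as $Z_j$ and with
$\zeta=0$. Then $Z_j-Z_j^0$ is bounded. By \eqref{5b} and \eqref{6b}, a
subsequence of $\T_{Z_j^0}^{-1}u_j$ converges in $\S'(\RR^d)$ to some
$u\ne0$. Moreover
\begin{equation}\label{6c}
z(Z_j^0+Y)\to z^0(Y):=d\zeta(\rho_{\om_*})Y,\qquad
\{z_k^0,z_l^0\}=(J_{\om_*})_{kl}.
\end{equation}
After conjugation by $\T_{Z_j^0}$, the operators $h_j^{1/2}V_k$ and $h_jU_l$
tend to $i(z_k^0)^w$ and $i\om_{*l}$, and the coefficients of $P$ tend to
their values at $0$. The right-hand side coming from $Pf_j$ is
$O(h_j^\infty)$ when tested against $\T_{Z_j^0}\psi$, $\psi\in\S$. So $u$ is
annihilated by $P_{\om_*}$, written in the variables $z^0$.

By a metaplectic transformation we make $z^0$ the coordinates $z$ of the
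first factor of $T^*\RR^n\times T^*\RR^{d-n}$. This only changes the window,
so \eqref{6b} gives $|\B u(z,Y')|\le C_Ne^{N\ash G(\om_*,z)}$. Pairing $u$
with a suitable $\T_{Y'}\phi$ in the last $d-n$ variables, we obtain
$v\in\S'(\RR^n)$ with $v\ne0$, $P_{\om_*}v=0$, and the same bounds. Thus
$\B v$ decreases rapidly where $G<-c|z|/2$. By Lemma \ref{6A}, $v$ is
outgoing, contrary to the hypothesis.

(ii) We work with $iL$ and the weights $w_N=|\tau|^d\br z^N$. Now $b_1=0$, so
\eqref{5e} also holds for $-b$, that is, for the reversed flow. Suppose that
$R_j\to\infty$ as above. Then $(\om_*,z_*)\in\cal K$. We apply \eqref{5e}
with the time and direction provided by \eqref{6a}, and obtain
$1\le C2^{-N}$ with $C$ independent of $N$. So the claim holds for these
weights as well. The rest of the argument gives a non-zero solution of
$P_{\om_*}v=0$ with $\B v=O(\br z^{-N})$ for all $N$. Thus $v\in\S$, a
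contradiction. \qed

Corollary \ref{2D} follows from Theorem \ref{2C}(i), Lemma \ref{3A} and
Proposition \ref{3B}, since \eqref{D} implies $\det A\neq0$. On $\HH_n$ the
tuple $\mu$ is the same for $J$ and $-J$. So the implication
(c)$\Rightarrow$(a) of Theorem \ref{2A} is proved when \eqref{D} holds.

\section{The case of trapped orbits}\label{trapped}

If \eqref{D} fails, the maximum points can no longer be kept near $z=0$. We
shall keep them near an invariant manifold of a complex vector field instead.

\begin{proposition}\label{7A}
Let $L$ be a dissipative operator \eqref{1a} with $\det A\ne0$. If the
conclusion of Lemma \ref{5A} holds with $\Omega=\{\om\}$, then
$\Re(\om\al)\ge\nu$.
\end{proposition}

\proof The automorphism $(x,y,u)\mapsto(x,-y,-u)$ changes the signs of $\om$
and $\al$, and preserves $\mu$. So let $\om=1$, and suppose that
$\Re\al<\nu$. Near the curves $\gamma_j$ we have
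$b_1+ib_2=\tau q(g,\theta)$. Since $m=2$, the term $b_0$ is an ordinary
semiclassical symbol in $(g,h\xi)$. Its value at $\rho_1$ is $-\al+O(h)$.

\smallskip
{\it Step 1. The weight.} The complex vector field $-H_{b_2}-iH_{b_1}$
commutes with dilations in $\xi$. It therefore induces a vector field $\V$ in
the variables $X=(g,\theta)$. We have $\V(0)=0$. The linear part $\V'(0)X$
depends only on $\theta$, and its $\theta$-component is $\tilde M\theta$,
where $\tilde M=2iJ\bar A$. Let $\Pi$ be the spectral projection of
$\tilde M$ for the open right half-plane. It is zero if $\nu=0$. Choose
$\delta_0>0$ with $\|e^{-t\tilde M}\Pi\|\le Ce^{-2\delta_0t}$ for $t\ge0$.

We extend $\V$ to complex $X$ by the formula
$\V(\Re X)+i\V'(0)\Im X$, and regard it as a real vector field on
$\CC^{d+2n}$. By the center-stable manifold theorem \cite{K}, it has a
locally invariant $C^2$-manifold through $0$ which is tangent to the spectral
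subspace of $\V'(0)$ for the closed left half-plane. This subspace is
$\{\Pi\theta=0\}$. So the manifold is the zero set of a $C^2$-function
${\bf a}(X)=\Pi\theta+O(|X|^2)$ with values in the range of $\Pi$. The
$C^1$-function $d{\bf a}(\V)-\tilde M{\bf a}$ vanishes on the manifold, and
its differential vanishes at $0$. Hence
\begin{equation}\label{7a}
d{\bf a}(\V)=\tilde M{\bf a}+o(|{\bf a}|)\quad\text{as }X\to0 .
\end{equation}

Put $a=\tau^{1/2}{\bf a}(g,\theta)$. It is Lipschitz in $Z$ on $\D_h$,
uniformly in $h$, so
$$
w=\tau^d\br a^N
$$
is admissible. By Lemma \ref{4A}, $\|\B\psi_j(T)\|_{L^1}\le Ce^{C_0T}$, with
$C_0$ independent of the weight. We fix $N>2d$ such that
$\delta_0N>\max(C_0,2d\|\tilde M\|)$. From now on, constants $C$ do not
depend on $T$. By Dirichlet's approximation theorem, there are arbitrarily
large $T$ with
\begin{equation}\label{7b}
|\cosh T\mu_k|\ge\tfrac14e^{T\Re\mu_k},\qquad k=1,\dots,n.
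\end{equation}
We show that \eqref{5e} fails for such a $T$, if it is large enough.

Let $\ell=\Pi z^0$, with $z^0$ as in \eqref{6c}, and let
$a_j(t)=a(\gamma_j(t))$. By \eqref{5d},
$a(\gamma_j(t)+Y)=a_j(t)+\ell(Y)+o(1)$ for fixed $Y$. Along $\gamma_j$ we
have $\dot X=\V-i\,\Im\V$, and $\Im\V$ is induced by $-H_{b_1}$. So
\eqref{7a} yields
\begin{equation}\label{7c}
\dot a_j=\tilde Ma_j+i\{b_1,\ell\}(\gamma_j)
+o\big(|a_j|+|\nabla b_1(\gamma_j)|\big).
\end{equation}

\smallskip
{\it Step 2. Boundedness.} Let $D_j=\int_0^Tb_1(\gamma_j)\,dt$. Since
$|\nabla b_1|^2\le Cb_1$, it follows from \eqref{7c} that, for large $j$,
$$
|a_j(0)|\le Ce^{-\delta_0T}|a_j(T)|+C_TD_j^{1/2},\qquad
\max_{[0,T]}|a_j|\le C_T\big(|a_j(0)|+D_j^{1/2}\big).
$$
In particular the quotient in \eqref{5e} is at most
$C_T(1+D_j)^{N/2}\br Y^N$. By the second estimate of Lemma \ref{4A}, $D_j$
must be bounded. If $|a_j(0)|\to\infty$ along a subsequence, then \eqref{5e}
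gives $1\le Ce^{(C_0-\delta_0N)T}$, which is false for large $T$. So we may
assume that $a_j(0)\to a^0$ and $a_j(T)\to a^T$.

The solution operators $\psi(0)\mapsto\psi(T)$ of \eqref{4a} are
equicontinuous on $\S$. A subsequence converges pointwise on $\S$ to an
operator $W$, and \eqref{5e} becomes
\begin{equation}\label{7d}
1\le\int\frac{\br{a^0}^N}{\br{a^T+\ell(Y)}^N}\,|\B W\phi_*(Y)|\,dY .
\end{equation}

\smallskip
{\it Step 3. The operator $W$.} Put $Q(Y)=\overline{q_0}(z^0(Y))$ and
$$
c^0(t,Y)=Q(Y)+\nabla b_1(\gamma_j)\cdot Y+b_1(\gamma_j)-\bar\al .
$$
By Taylor's formula, the difference $c-c^0$ and each of its $Y$-derivatives
are $o(1)\br Y^3$, uniformly for $t\in[0,T]$. So $(c-c^0)^w$ tends to $0$ on
bounded subsets of $\S$. Since $-i\{Q,\ell\}=\tilde M\ell$, \eqref{7c} shows
that
$$
[\de_t+c^w,(a_j+\ell)^w]\psi=\tilde M(a_j+\ell)^w\psi+o(1)
\quad\text{in }L^1([0,T],L^2),
$$
for solutions $\psi$ with fixed initial value in $\S$.

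The components of $\ell$ span the spectral subspace, for the open right
half-plane, of the map $-i\{Q,\cdot\}$ on linear forms. Let the components of
$\ell'$ be a basis of the complementary spectral subspace. Then
$-i\{Q,\ell'\}=B\ell'$, with $\|e^{TB}\|\le CT^C$. The same commutator
identity holds for $a_j'+\ell'$ and $B$, if we define $a_j'$ by
$\dot a_j'=Ba_j'+i\{b_1,\ell'\}(\gamma_j)$ and $a_j'(0)=0$. We may assume
that $a_j'(T)\to a'$. Duhamel's formula gives
\begin{equation}\label{7e}
(a^T+\ell)^wW=e^{T\tilde M}W(a^0+\ell)^w,\qquad
(a'+\ell')^wW=e^{TB}W\ell'^w .
\end{equation}

Next we prove that
\begin{equation}\label{7f}
|(W\T_Z\phi,\T_Y\phi)|\le Ce^{(\Re\al-\nu)T}\quad\text{for all }Z,Y .
\end{equation}
Let $\delta>0$, $Q_\delta=Q+\delta|Y|^2$ and $c^\delta=c^0+\delta|Y|^2$. For
large $j$ we have $\Re c^\delta\ge-\Re\al$ everywhere. If $h_j^{1/2}|Y|$ is
small in terms of $\delta$, this follows from $b_1(\gamma_j+Y)\ge0$ and
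Taylor's formula. Otherwise it follows from
$|\nabla b_1(\gamma_j)|=o(h_j^{-1/2})$.

The function $\vp(t)=e^{-tQ_\delta^w}\phi$ is an even Gaussian. The equation
$\de_t\psi^\delta+(c^\delta)^w\psi^\delta=0$, $\psi^\delta(0)=\T_Z\phi$, is
solved by $\vp(t)$ times the exponential of an affine function. The linear
part of this function solves a linear ordinary differential equation, and its
constant term is found by integration. Completing the square, we write
$\psi^\delta(t)=k(t)\T_{Z(t)}\vp(t)$ with $Z(t)$ real and $|k(0)|=1$. We
compare the derivatives of $\log\|\psi^\delta\|$ and $\log\|\vp\|$. Linear
forms have expectation zero in the even state $\vp$, so
$$
\frac d{dt}\log|k|=-\Re c^\delta(t,Z(t))\le\Re\al .
$$
By Mehler's formula (\cite{H3}, compare \cite[Theorem 5.5]{M1}), the Weyl
symbol of $e^{-TQ_\delta^w}$ is bounded in modulus by
$\prod_k|\cosh T\mu_k(Q_\delta)|^{-1}$. Therefore
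$$
|(\psi^\delta(T),\T_Y\phi)|\le
Ce^{T\Re\al}\prod_k|\cosh T\mu_k(Q_\delta)|^{-1}.
$$
Let $\psi$ solve \eqref{4a} with the same initial value. A non-negative
quadratic polynomial has a non-negative Weyl quantization. So the energy
inequality for $c^\delta$ gives
$\|\psi(T)-\psi^\delta(T)\|\le C_{T,Z}\delta+o(1)$. Now let $j\to\infty$ and
then $\delta\to0$. The numbers $\mu_k(Q_\delta)$ tend to
$\bar\mu_1,\dots,\bar\mu_n,0,\dots,0$, and \eqref{7f} follows from
\eqref{7b}.

\smallskip
{\it Step 4. Conclusion.} Put $k_{\psi,\vp}(Y)=(W\psi,\T_Y\vp)$. By
\eqref{7f} and superposition,
$|k_{\psi,\vp}|\le Ce^{(\Re\al-\nu)T}\|\B\psi\|_{L^1}\|\B\vp\|_{L^1}$. Let
$$
E_1(Y)=e^{-T\tilde M}(a^T+\ell(Y))-a^0,\qquad E_2(Y)=a'+\ell'(Y).
$$
From \eqref{2b} and \eqref{7e} we get
$$
E_1k_{\psi,\vp}=k_{\ell^w\psi,\vp}-e^{-T\tilde M}k_{\psi,\bar\ell^w\vp},\qquad
E_2k_{\psi,\vp}=e^{TB}k_{\ell'^w\psi,\vp}-k_{\psi,\bar\ell'^w\vp}.
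$$
Here $e^{-T\tilde M}$ acts on the range of $\Pi$, where it is bounded. By
iteration,
$$
|\B W\phi_*|\le CT^Ce^{(\Re\al-\nu)T}\br{E_1}^{-2N}\br{E_2}^{-N}.
$$
Also $\br{a^0}\le C\br{E_1}(1+e^{-\delta_0T}|a^T+\ell|)$. Thus \eqref{7d}
implies
$$
1\le CT^Ce^{(\Re\al-\nu)T}\int
\Big(\br{a^T+\ell}^{-N}+e^{-\delta_0NT}\br{E_1}^{-N}\Big)\br{E_2}^{-N}dY .
$$
The map $(\ell,\ell')$ is injective and $N>2d$. So the first term has an
integral at most $C$, and the second at most
$Ce^{(2d\|\tilde M\|-\delta_0N)T}\le C$, whatever the vectors $a^0,a^T,a'$.
As $\Re\al<\nu$, this is a contradiction for large $T$. \qed

If \eqref{D} fails, condition (c) of Theorem \ref{2A} says that $\det A\ne0$
and $|\Re\al|<\nu$. So Lemma \ref{5A} and Proposition \ref{7A} complete the
proof of (c)$\Rightarrow$(a).

Now let $A(g)$ be real and $\det A\ne0$, and suppose that $L$ is not locally
solvable. Both $iL$ and $-iL$ are dissipative, and the same $f_j$ and $\om$
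serve for both. They have the same $\nu$, namely the sum of the positive real
parts of the eigenvalues of $S$. Proposition \ref{7A} gives
$\pm\Im\al\ge\nu$, so (i) and (ii) of Theorem \ref{2B} both fail. Condition
(iii) fails by Theorem \ref{2C}(ii). This proves the sufficiency in Theorem
\ref{2B}.

\section{Non-solvable perturbations}\label{necessity}

Let $\C$ be the cone $\Re A\ge0$ for Theorem \ref{2A}, and the space of real
symmetric matrices for Theorem \ref{2B}. Call $(A,\al)\in\C\times\CC$
{\it bad} if the following holds for every ball $B$, every $k$ and every
$\ve>0$. There is an operator $L'$ of the form \eqref{1a}, with matrix in
$\C$ and with coefficients within $\ve$ of those of $\L_{A,\al}$ in
$C^k(2B)$, and there is an $f\in C_0^\infty(B)$, such that
$$
\|\trans L'f\|_{(k)}<\ve\|f\|_{(-k)}.
$$
The set of bad pairs is closed.

A bad pair has a non-solvable flat perturbation. To see this, take disjoint
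balls $2B_k$ tending to $0$, whose closures do not contain $0$, and cutoffs
$0\le\chi_k\le1$ in $C_0^\infty(2B_k)$ equal to $1$ on $B_k$. Choose $L_k'$
with $\ve\le1/k$ so small that the coefficients of $\chi_k(L_k'-\L_{A,\al})$
have $C^k$-norm at most $2^{-k}$. Then
$$
L=\L_{A,\al}+\sum_k\chi_k(L_k'-\L_{A,\al})
$$
is a flat perturbation, and $A(g)\in\C$ by convexity. It violates every
estimate $\|f\|_{(-k)}\le C\|\trans Lf\|_{(k)}$ near $0$. Such an estimate is
necessary for local solvability (see \cite[(7.1)]{M1}).

As (a)$\Rightarrow$(b) is trivial, it remains to show that all pairs excluded
in Theorems \ref{2A} and \ref{2B} are bad. We use H\"ormander's construction
of approximate solutions in its semiclassical form \cite{Z}, \cite{DSZ}:

\smallskip\noindent
(Q) {\it Let $P_h$ be a semiclassical differential operator with principal
symbol $p$. If $p=0$ and $\{\Re p,\Im p\}<0$ at $(g_0,\xi_0)$, then there are
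smooth $f_h$, supported in a given neighborhood of $g_0$, with $\|f_h\|=1$,
$\|f_h\|_{(k)}=O(h^{-k})$ and $\|P_hf_h\|_{(k)}=O(h^\infty)$ for all $k$.}

\begin{lemma}\label{8A}
If $\det A=0$, then $(A,\al)$ is bad.
\end{lemma}

\proof By closedness we may assume that $A\ne0$. The kernel of $A$ is
annihilated by $\Re A$ and $\Im A$, so it contains a real unit vector $e$.
The operator $\trans\L_{A,\al}$ commutes with multiplication by functions of
$\vp=e\cdot(x,y)$. Define $L'$ by
$\trans L'=\trans\L_{A,\al}+\beta(g)\,e\cdot V$. Then
$$
h^2e^{-i\vp/h^2}\trans L'\,e^{i\vp/h^2}=h^2\trans L'+i\beta
$$
has the semiclassical principal symbol $p=-A\zeta\cdot\zeta+i\beta$. Over the
center $g_0$ of $B$, choose a small covector with $\tau=0$ and $A\zeta\ne0$.
Choose a small affine function $\beta$ with $i\beta(g_0)=A\zeta\cdot\zeta$
and $V\beta(g_0)=A\zeta$. At this covector, $p=0$ and
$\{\Re p,\Im p\}=-2|A\zeta|^2$. With $f_h$ from (Q), the function
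$f=e^{i\vp/h^2}f_h$ satisfies $\|f\|_{(-k)}\ge ch^{2k}$ and
$\|\trans L'f\|_{(k)}=O(h^\infty)$. \qed

The next lemma is a quantitative form of the argument of Corwin and
Rothschild \cite{CR}.

\begin{lemma}\label{8B}
Let $A_R\to A$ in $\C$ as $R\to\infty$, with associated forms $q_R$. Suppose
that $v_R\in\S(\RR^n)$ satisfy $\|v_R\|=1$, $\|v_R\|_k=O(R^k)$ and
$\|(q_R^w-\al)v_R\|_k=O(R^{-\infty})$ for all $k$. Then $(A,\al)$ is bad. In
particular this is so if $q^w-\al$ is not injective on $\S$.
\end{lemma}

\proof Let $\pi_\tau$ be the Schr\"odinger representation with
$d\pi_\tau(V_j)=i\sqrt\tau z_j^w$ and $d\pi_\tau(U)=i\tau$. Take
$\chi\in C_0^\infty(1,2)$ with integral $1$, and put
$F_R(g)=\int\chi(\tau)(\pi_\tau(g)v_R,v_R)\,d\tau$. Differentiation or
multiplication by $x_j$ or $y_j$ amounts to applying a linear form in $z^w$
to one of the factors $v_R$. Multiplication by $u$ amounts, after an
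integration by parts in $\tau$, to at most two such operations. Hence
$$
F_R(0)=1,\qquad|g^I\de^KF_R|\le C_{IK}R^{2|I|+|K|},\qquad
\trans\L_{A_R,\al}F_R=O(R^{-\infty})\ \text{ in }\S .
$$
Let $f=\chi_0(g)F_R(R^3x,R^3y,R^6u)$, where $\chi_0$ is a cutoff with small
support which equals $1$ near $0$. Then $\trans\L_{A_R,\al}f=O(R^{-\infty})$
in $C^\infty$. Since $f(0)=1$ and $\|f\|_{C^1}\le R^C$, we have
$\|f\|_{(-k)}\ge R^{-C_k}$. A left translation moves $f$ into $B$. \qed

\noindent{\bf End of the proof of Theorem \ref{2A}.} Let $\det A\ne0$. Using
the automorphism $(x,y,u)\mapsto(x,-y,-u)$, we may assume that $\al\in\E_A$.
For a form with positive definite real part, every number
$\sum(2k_j+1)\mu_j$ is an eigenvalue with an eigenfunction in $\S$ \cite{S1}.
By Lemma \ref{8B}, continuity of $\mu$ and closedness, these numbers give bad
pairs for every matrix in $\C$. This settles the case \eqref{D}. If \eqref{D}
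fails, we may assume that $\Re\al>\nu$, and we use Lemma \ref{3A}.

In case (I) we have $\kappa_1>0>\kappa_2$, say. Let $k_1,k_2\to\infty$ in
such a way that $k_1\kappa_1+k_2\kappa_2$ stays bounded. Add
$\ve(x_1^2+\xi_1^2)$ to $q$, where
$$
(2k_1+1)\ve=\al-\sum_j\mu_j-2i(k_1\kappa_1+k_2\kappa_2).
$$
Then $\Re\ve>0$, $\ve\to0$, and $\al$ has the form $\sum(2k_j+1)\mu_j$ for
the new quadratic form. So $(A,\al)$ is bad.

In case (II) we may assume, by closedness, that $\Re q'$ is positive
definite. Write $y=(s,\sigma)\in T^*\RR^{n-2}$, and let $(r,\vartheta)$ be
polar coordinates for $x$. The operator $q'(0,\cdot)^w$ has a Gaussian
eigenfunction $e^{i\Psi_0(s)}\in\S$, whose eigenvalue $\la_0$ has real part
$\nu$. The graph of $\nabla\Psi_0$ is the space $\Lambda_+$ of $q'(0,\cdot)$
\cite{S1}. If $n=2$, we put $\Psi_0=0$ and $\la_0=0$.

There is a complex quadratic form $\Psi=\Psi_0(s)+\Psi_1(x,s)+\Psi_2(x)$,
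with $\Psi_1$ bilinear, such that
$$
i\kappa\de_\vartheta\Psi+q'(x,s,\de_s\Psi)=ar^2
$$
for some $a\in\CC$. Indeed, the bilinear terms give a linear equation for
$\Psi_1$, whose matrix has the non-zero eigenvalues
$\pm\kappa+2i\mu_j(q'(0,\cdot))$. The remaining terms are quadratic in $x$,
and $\Psi_2$ removes their non-radial part. For radial $f(x)$ we obtain
$$
q^w(fe^{i\Psi})=(ar^2+\la_0)fe^{i\Psi}.
$$
After adding a small multiple of $r^2$ to $q'$, we may assume that
$a/(\al-\la_0)\notin\RR$. Choose $r_0>0$ so small that
$\beta:=\al-\la_0-ar_0^2$ has positive real part. Then $a/\beta\notin\RR$.
Put
$$
q_R=q+\beta R^{-2}\sum_{k=1}^2(\xi_k-\de_{x_k}\Psi)^2 .
$$
As $\Re\beta>0$, the new term has real part at least
$-CR^{-2}(|x|^2+|y|^2)$. So $\Re q_R\ge0$ for large $R$. For radial $f$,
$$
(q_R^w-\al)(fe^{i\Psi})
=\beta e^{i\Psi}\Big(-R^{-2}\Delta-1+\frac a\beta(r^2-r_0^2)\Big)f .
$$
With $h=1/R$, the operator in parentheses acts in the variable $r$ with
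principal symbol $p=\varrho^2-1+\frac a\beta(r^2-r_0^2)$. At
$(r,\varrho)=(r_0,\pm1)$ we have $p=0$ and
$\{\Re p,\Im p\}=\pm4r_0\,\Im(a/\beta)$. So (Q) applies at one of these two
points. The normalized functions $f_he^{i\Psi}$ satisfy the hypotheses of
Lemma \ref{8B}. \qed

\noindent{\bf End of the proof of Theorem \ref{2B}.} Let $\det A\ne0$, and
suppose that (i), (ii) and (iii) fail. If $A$ is definite, then $\al$ or
$-\al$ is an eigenvalue of $q^w$. Lemma \ref{8B} applies, after using the
above automorphism if necessary.

Let $A$ be indefinite, and let $S=S_s+S_n$ be the Jordan decomposition. If
$S_n\ne0$, the Jacobson--Morozov theorem provides an
$\mathfrak{sl}_2$-triple $(S_n,H,S_n')$ in the centralizer of $S_s$ in
$\mathfrak{sp}(n,\RR)$. For $\ve>0$, the map $S-\ve S_n'$ is semisimple with
imaginary spectrum. By closedness we may thus assume that
$q=\sum\kappa_j(x_j^2+\xi_j^2)$ in real symplectic coordinates, with
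$\kappa_1>0>\kappa_2$ and $\kappa_1/\kappa_2$ irrational. The eigenvalues
$\sum(2k_j+1)\kappa_j$ are then dense in $\RR$. As $\al$ is real, $(A,\al)$
is bad by Lemma \ref{8B} and closedness. \qed

\end{document}
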